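\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[Fock--Goncharov conjecture for quivers of period one]{The full Fock--Goncharov conjecture and\\ upper cluster algebras for quivers of period one}
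\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quivers of mutation period one encode the Somos-type recurrences of Fordy and Marsh. We determine for which of these quivers the full Fock--Goncharov conjecture holds with principal coefficients. It holds exactly when one of the two monomials in the recurrence has degree at most one. The same condition characterizes the existence of a maximal green sequence, and of a reddening sequence. When both monomials have degree at least three, the upper cluster algebra is not Noetherian. Outside a degenerate case this remains true without coefficients, which gives examples on four vertices over every field. The proofs rest on an explicit valuation that is non-negative on the whole upper cluster algebra. In positive characteristic, this valuation also obstructs $F$-regularity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
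\tableofcontents

\section{Introduction}
We work over a field $k$. Quivers are finite and have no loops or oriented $2$-cycles.

\subsection{Background}
The upper cluster algebra $\cU$ of a quiver consists of the rational functions that are Laurent polynomials in every cluster \cite{BFZ05}. Fock and Goncharov \cite{FG09} predicted that $\cU$ has a canonical basis indexed by a lattice. In characteristic zero, Gross, Hacking, Keel, and Kontsevich \cite{GHKK18} attached a formal theta function to each lattice point. With principal coefficients, the \textsl{full Fock--Goncharov conjecture} for a quiver asserts that all of these theta functions lie in $\cU$ and form a basis. It holds if the quiver has a maximal green sequence in the sense of Keller \cite{Kel11}; see \cite[\S8]{GHKK18}. It is false in general \cite{GHK15}.

The ring theory of $\cU$ shows a similar division. For locally acyclic quivers, $\cU$ is finitely generated \cite{Mul13}, and it is strongly $F$-regular in positive characteristic \cite{BMRS15}. On the other hand, Speyer \cite{Spe13} found an upper cluster algebra that is not finitely generated, answering a question from \cite{BFZ05}. His example has generic coefficients, and its quiver is the oriented triangle with triple arrows. See \cite{GHK15} for a geometric treatment and \cite{BMRS15} for the failure of $F$-regularity. These results leave the following question.

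\begin{question}\label{q:main}
For which quivers does the full Fock--Goncharov conjecture hold? For which quivers is $\cU$ Noetherian, or $F$-regular?
\end{question}

\subsection{Quivers of period one}
We study Question \ref{q:main} for the quivers classified by Fordy and Marsh \cite{FM11}. Fix $N\ge2$ and vectors $a=(a_1,\dots,a_{N-1})$ and $b=(b_1,\dots,b_{N-1})$ of non-negative integers such that
\[
  a_i=a_{N-i},\qquad b_i=b_{N-i},\qquad a_ib_i=0
\]
for all $i$. Write $|a|=\sum_i a_i$ and $|b|=\sum_i b_i$. There is a quiver $Q(a,b)$ on $N$ vertices for which mutating at the vertices in cyclic order produces the recurrence
\begin{equation}\label{eq:rec}
  x_{n+N}\,x_n=\prod_{i=1}^{N-1}x_{n+i}^{a_i}+\prod_{i=1}^{N-1}x_{n+i}^{b_i}.
\end{equation}
The Somos-4 and Somos-5 recurrences have $|a|=|b|=2$. We set
\[
  P_a(s)\coloneqq s^N+1-\sum_{i=1}^{N-1}a_is^i.
\]
If $|a|\ge2$, we denote the largest real root of $P_a$ by $\lambda_a$. We define $P_b$ and $\lambda_b$ in the same way.

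\subsection{Main results}
Our first theorem answers the first part of Question \ref{q:main} for all quivers of period one.

\begin{mainthm}{A}
The following are equivalent for $Q=Q(a,b)$.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item $\min\{|a|,|b|\}\le1$.
  \item $Q$ has a maximal green sequence.
  \item $Q$ has a reddening sequence.
  \item The full Fock--Goncharov conjecture holds for $Q$ with principal coefficients.
\end{enumerate}
\end{mainthm}

The substance of Theorem A is that (iii) and (iv) each imply (i). The implication (i)$\Rightarrow$(ii) is a short computation. It overlaps with work of Bucher, Machacek, Runburg, Yeck, and Zewde \cite{BMRYZ20}, who construct maximal green sequences for some periodic quivers.

For the remaining results, we consider the following hypothesis.
\begin{itemize}
  \item[$(*)$] We have $|a|,|b|\ge2$. Moreover, either the coefficients are principal, or they are trivial and $\lambda_a\ne\lambda_b$.
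\end{itemize}
Let $\cA\subseteq\cU$ be the cluster algebra and the upper cluster algebra of $Q(a,b)$ over $k$.

\begin{mainthm}{B}
Assume $(*)$ and suppose that $|a|,|b|\ge3$. Then no ring $R$ with $\cA\subseteq R\subseteq\cU$ is Noetherian.
\end{mainthm}

For example, the coefficient-free upper cluster algebra of
\begin{equation}\label{eq:somos}
  x_{n+4}\,x_n=(x_{n+1}x_{n+3})^\alpha+x_{n+2}^\beta
\end{equation}
is not Noetherian whenever $\alpha\ge2$ and $\beta\ge3$ (Corollary \ref{cor:four}). Here the quiver has four vertices, none of them frozen, and each of its proper full subquivers is mutation equivalent to an acyclic quiver. We do not know of earlier examples with these properties.

\begin{mainthm}{C}
Assume $(*)$ and suppose that $k$ is perfect of characteristic $p>0$. Let $R$ be a ring with $\cA\subseteq R\subseteq\cU$. Then $R$ has a nonzero prime ideal that is preserved by every $p^{-e}$-linear map $R\to R$, for every $e\ge1$. In particular, $R$ is not strongly $F$-regular.
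\end{mainthm}

The negative statements in all three theorems come from the next one. Interchanging $a$ and $b$ does not change $Q(a,b)$ up to isomorphism (Lemma \ref{lem:swap}), so its assumption $\lambda_a\le\lambda_b$ costs nothing.

\begin{mainthm}{D}
Assume $(*)$ and suppose that $\lambda\coloneqq\lambda_a\le\lambda_b$. Let $v$ be the monomial valuation in the initial cluster that gives weight $\lambda^{-j}$ to $x_j$ for $0\le j<N$, and weight $0$ to the coefficients. Then $v(x_n)=\lambda^{-n}$ for all $n\ge0$, and $v(f)\ge0$ for all $f\in\cU$.
\end{mainthm}

Speyer's proof uses a grading in which $\cU$ has no elements of negative degree. Our algebras need not have such a grading, and $v$ takes its place. To prove Theorem D, we perturb $v$ so that the two monomials in the $n$-th exchange relation have equal weight. Laurentness then forces one exponent of the leading term of $f$ to be non-negative, and we let $n$ tend to infinity. Replacing a periodic mutation sequence by a linear recurrence is a familiar device in the study of degree growth \cite{FH14,IK21}.

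\begin{remark}
We do not answer Question \ref{q:main} for arbitrary quivers. Even in period one, we do not decide whether $\cU$ is Noetherian when $\min\{|a|,|b|\}=2$, or when the coefficients are trivial and $\lambda_a=\lambda_b$.
\end{remark}

\subsection*{Outline}
Section \ref{s:prelim} collects the facts about cluster algebras that we use. Section \ref{s:linear} studies the linear recurrence attached to $P_a$, and Section \ref{s:val} proves Theorem D. Theorem A is proved in Section \ref{s:green}, and Theorems B and C in Section \ref{s:rings}.

\subsection*{Notation}
For a lattice $\Lambda$, the monomials of the group algebra $k[\Lambda]$ are written $z^u$. Let $w\colon\Lambda\to\RR$ be linear and let $0\ne f\in k[\Lambda]$. Then $\ord_w(f)$ is the minimum of $w$ on the set $\Supp(f)$ of exponents of $f$, and $\ini_w(f)$ is the sum of the terms attaining this minimum. The function $\ord_w$ is a valuation, and $\ini_w$ is multiplicative. We write $[t]_+=\max\{t,0\}$, and apply this to vectors entrywise.

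\section{Cluster algebras and periodic quivers}\label{s:prelim}
\subsection{Coefficients, $c$-vectors, and $g$-vectors}
We identify a quiver on the vertices $0,\dots,N-1$ with its skew-symmetric exchange matrix $B=(B_{ij})$. With principal coefficients $y_0,\dots,y_{N-1}$, each vertex $j$ of each seed has a \textsl{$c$-vector} $c\in\ZZ^N$. The exchange relation at that vertex is
\[
  x_jx_j'=y^{[c]_+}\prod_i x_i^{[B_{ij}]_+}+y^{[-c]_+}\prod_i x_i^{[-B_{ij}]_+}.
\]
Trivial coefficients are obtained by setting every $y_i$ equal to $1$. We invert the $y_i$ in $\cA$, in $\cU$, and in the Laurent polynomial ring of each cluster. The Laurent phenomenon \cite{FZ02} gives $\cA\subseteq\cU$.

\begin{theorem}[\cite{FZ07,DWZ10,NZ12}]\label{thm:gvec}
With principal coefficients, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item There is a $\ZZ^N$-grading in which the initial cluster variables have the standard basis vectors as degrees and every cluster variable is homogeneous. The degree of a cluster variable is called its $g$-vector.
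  \item A cluster variable with $g$-vector $g$ contains the monomial $x^g$ with coefficient $1$ in its expansion in the initial cluster.
  \item In each seed, the $g$-vectors form a basis of $\ZZ^N$, and the $c$-vectors form the dual basis.
\end{enumerate}
\end{theorem}

A vertex is \textsl{green} if its $c$-vector is non-negative, and \textsl{red} if its $c$-vector is non-positive. A \textsl{reddening sequence} is a sequence of mutations from the initial seed to a seed whose vertices are all red. It is a \textsl{maximal green sequence} if, in addition, each mutation takes place at a green vertex.

We need only the following properties of theta functions.

\begin{theorem}[{\cite[\S\S3, 7, 8]{GHKK18}}]\label{thm:theta}
Work with principal coefficients in characteristic zero.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item For every $g\in\ZZ^N$, there is a theta function whose formal expansion in the initial cluster contains $x^g$ with coefficient $1$.
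  \item If the quiver has a maximal green sequence, then the full Fock--Goncharov conjecture holds.
\end{enumerate}
\end{theorem}

\subsection{The Fordy--Marsh classification}
Write $\mu_j$ for mutation at $j$. Define $\rho B$ by $(\rho B)_{i+1,j+1}=B_{ij}$, with indices modulo $N$.

\begin{definition}[\cite{FM11}]
The matrix $B$ has \textsl{period one} if $\mu_0B=\rho B$.
\end{definition}

\begin{theorem}[{\cite[Theorem 6.1]{FM11}}]\label{thm:fm}
The map $B\mapsto(B_{10},\dots,B_{N-1,0})$ is a bijection from the skew-symmetric integer matrices of period one to the integer vectors satisfying $B_{i0}=B_{N-i,0}$.
\end{theorem}

The quiver $Q(a,b)$ is the one with $B_{i0}=b_i-a_i$. Mutating at $0,1,2,\dots$ in cyclic order produces cluster variables $x_n$ for $n\ge0$, and each window $(x_n,\dots,x_{n+N-1})$ is a cluster. We denote its Laurent polynomial ring by $L_n$. Thus $\cU\subseteq\bigcap_{n\ge0}L_n$.

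\begin{lemma}\label{lem:swap}
The quivers $Q(a,b)$ and $Q(b,a)$ are isomorphic.
\end{lemma}
\begin{proof}
Their matrices are $B$ and $-B$. Define $\iota B$ by $(\iota B)_{ij}=B_{N-1-i,N-1-j}$. From $B=\mu_0\rho B=\rho\mu_{N-1}B$ we get
\[
  \mu_0\iota B=\iota\mu_{N-1}B=\iota\rho^{-1}B=\rho\iota B.
\]
Hence $\iota B$ has period one. For $0<i<N$, we have
\[
  (\iota B)_{i0}=B_{N-1-i,N-1}=(\mu_0B)_{N-i,0}=-B_{N-i,0}=-B_{i0}.
\]
Theorem \ref{thm:fm} now gives $\iota B=-B$.
\end{proof}

\section{The linearized recurrence}\label{s:linear}
\subsection{The polynomial $P_a$}
The symmetry of $a$ gives $P_a(s)=s^NP_a(1/s)$. Define integers $h_n$ by
\[
  \frac1{P_a(\sigma)}=\sum_{n\ge0}h_n\sigma^n,
\]
and set $h_n=0$ for $n<0$.

\begin{lemma}\label{lem:roots}
Suppose that $|a|\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item If $|a|=2$, then $\lambda_a=1$, and this is a double root of $P_a$.
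  \item If $|a|\ge3$, then $\lambda_a>1$, and $P_a$ is negative on $[1,\lambda_a)$.
  \item We have $h_n\ge0$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Descartes' rule of signs, $P_a$ has at most two positive roots, counted with multiplicity. If $|a|=2$, then $P_a(1)=0$ and $P_a'(1)=N-N|a|/2=0$. This proves (i). If $|a|\ge3$, then $P_a(1)<0$. There is then exactly one root in $(0,1)$ and one in $(1,\infty)$, which proves (ii).

For (iii), either $a_i>0$ for some $i\ne N/2$, or $a_i\ge2$ for $i=N/2$. In both cases
\[
  P_a(\sigma)=D(\sigma)-E(\sigma),\qquad D(\sigma)=(1-\sigma^i)(1-\sigma^{N-i}),
\]
where $E$ has non-negative coefficients and no constant term. Therefore $1/P_a=\sum_{r\ge0}E^r/D^{r+1}$ has non-negative coefficients.
\end{proof}

\subsection{The lattice of exponents}
Let $M\coloneqq\ZZ[s]/(P_a)$. Since $P_a(0)=1$, the element $s$ is a unit in $M$. For $n\ge0$, set $m_n\coloneqq s^{N-1-n}\in M$. Any $N$ consecutive terms of this sequence form a basis of $M$, and
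\begin{equation}\label{eq:linear}
  m_{n+N}+m_n=\sum_{i=1}^{N-1}a_im_{n+i}.
\end{equation}
We identify $M$ with $\ZZ^N$ using the basis $m_0,\dots,m_{N-1}$.

For $u\in M$, let $c_n(u)$ be the coefficient of $m_n$ when $u$ is written in the basis $m_n,\dots,m_{n+N-1}$. Represent $u$ by a polynomial $u(s)$ of degree less than $N$. Then $c_n(u)$ is the coefficient of $s^{N-1}$ in the remainder of $s^nu(s)$ modulo $P_a$. Expanding at infinity, we obtain
\begin{equation}\label{eq:gen}
  \frac{u(s)}{P_a(s)}=\sum_{n\ge0}c_n(u)\,s^{-n-1}.
\end{equation}
In particular, $c_n(m_j)=h_{n-j}$ for $0\le j<N$. We set
\[
  \gamma_n\coloneqq(h_n,h_{n-1},\dots,h_{n-N+1})\in\ZZ^N.
\]
If $|a|\ge2$, we define a linear map
\[
  \ell\colon M\longrightarrow\RR,\qquad \ell(u)\coloneqq\lambda_a^{1-N}u(\lambda_a).
\]
It satisfies $\ell(m_n)=\lambda_a^{-n}$ for all $n\ge0$.

\begin{lemma}\label{lem:pringsheim}
Suppose that $|a|\ge2$. If $c_n(u)\ge0$ for all $n\gg0$, then $\ell(u)\ge0$.
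\end{lemma}
\begin{proof}
Pringsheim's theorem \cite[Theorem IV.6]{FS09} says that a power series with non-negative coefficients and finite radius of convergence $r>0$ is singular at $r$. Apply it to a tail of \eqref{eq:gen}, viewed as a series in $1/s$. Since $u/P_a$ has no real pole larger than $\lambda_a$, the series converges for all $s>\lambda_a$. Only finitely many of its terms are negative, so $u/P_a$ is bounded below on $(\lambda_a,\infty)$. As $s$ decreases to $\lambda_a$, the value $P_a(s)$ tends to $0$ through positive numbers. Hence $u(\lambda_a)\ge0$.
\end{proof}

\subsection{Cyclic mutation with principal coefficients}
\begin{lemma}\label{lem:green}
Work with principal coefficients, and suppose that $h_n\ge0$ for all $n<T$. Then $x_j$ has $g$-vector $m_j$ for all $j<T+N$. For each $n<T$, the mutation replacing $x_n$ by $x_{n+N}$ is at a green vertex, and its exchange relation is
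\begin{equation}\label{eq:prin}
  x_{n+N}\,x_n=\prod_{i=1}^{N-1}x_{n+i}^{a_i}+y^{\gamma_n}\prod_{i=1}^{N-1}x_{n+i}^{b_i}.
\end{equation}
\end{lemma}
\begin{proof}
Let $n<T$, and assume inductively that $x_j$ has $g$-vector $m_j$ for $j<n+N$. By Theorem \ref{thm:gvec}(iii), the $c$-vector belonging to $x_n$ in the $n$-th seed is
\[
  \bigl(c_n(m_0),\dots,c_n(m_{N-1})\bigr)=\gamma_n.
\]
This vector is non-negative, so the vertex is green and \eqref{eq:prin} holds. Compare the degree of the left side of \eqref{eq:prin} with that of the first monomial on the right. By \eqref{eq:linear}, the $g$-vector of $x_{n+N}$ is $m_{n+N}$.
\end{proof}

\section{A valuation on the upper cluster algebra}\label{s:val}
In this section, we assume that $|a|,|b|\ge2$ and $\lambda\coloneqq\lambda_a\le\lambda_b$.

\subsection{Initial forms under mutation}
Set $Y=\ZZ^N$ for principal coefficients and $Y=0$ for trivial coefficients. In the second case, we replace each $\gamma_n$ by $0$. By Lemmas \ref{lem:roots}(iii) and \ref{lem:green}, the relation \eqref{eq:prin} then holds for all $n\ge0$ in both cases.

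Let $\Lambda\coloneqq M\oplus Y$, and extend $\ell$ and the $c_n$ by zero on $Y$. Let
\[
  \theta_n\colon k[\Lambda]\overset{\sim}{\longrightarrow}L_n
\]
be the isomorphism sending $z^{m_j}$ to $x_j$ for $n\le j<n+N$, and $z^\gamma$ to $y^\gamma$ for $\gamma\in Y$. Put
\[
  e_n\coloneqq\gamma_n+\sum_{i=1}^{N-1}(b_i-a_i)\,m_{n+i}\in\Lambda,
\]
where $\gamma_n$ is regarded as an element of $Y$. Then $e_n\ne0$ and $c_n(e_n)=0$. For $f\in L_n$, we write $f_n\coloneqq\theta_n^{-1}(f)$.

\begin{lemma}\label{lem:initial}
Let $0\ne f\in L_n\cap L_{n+1}$, and let $w\colon\Lambda\to\RR$ be linear.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item If $w(e_n)\ge0$, then $\ord_w(f_n)=\ord_w(f_{n+1})$.
  \item If $w(e_n)>0$, then $\ini_w(f_n)=\ini_w(f_{n+1})$.
  \item If $w(e_n)=0$ and $d<0$, then the component of $\ini_w(f_n)$ of $c_n$-degree $d$ is divisible by $1+z^{e_n}$ in $k[\Lambda]$.
\end{enumerate}
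\end{lemma}
\begin{proof}
By \eqref{eq:linear} and \eqref{eq:prin}, we have $x_n=\theta_{n+1}\bigl(z^{m_n}(1+z^{e_n})\bigr)$. On fraction fields, it follows that
\[
  \theta_{n+1}^{-1}\theta_n(z^u)=z^u(1+z^{e_n})^{c_n(u)}
\]
for all $u\in\Lambda$. Let $f_{n,d}$ and $f_{n+1,d}$ be the components of $f_n$ and $f_{n+1}$ of $c_n$-degree $d$. The element $1+z^{e_n}$ has $c_n$-degree $0$. Clearing denominators and comparing components therefore gives
\begin{equation}\label{eq:components}
  f_{n+1,d}=(1+z^{e_n})^d\,f_{n,d}
\end{equation}
for every $d\in\ZZ$. The $w$-order of a Laurent polynomial is the least $w$-order of its components. Its initial form is the sum of the initial forms of the components of least order.

If $w(e_n)\ge0$, then $1+z^{e_n}$ has order $0$, which gives (i). Its initial form is $1$ if $w(e_n)>0$, and is $1+z^{e_n}$ if $w(e_n)=0$. Taking initial forms in \eqref{eq:components} gives (ii) and (iii).
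\end{proof}

The next proposition uses Laurentness in infinitely many clusters at once.

\begin{proposition}\label{prop:key}
Let $w,w'\colon\Lambda\to\RR$ be linear. Suppose that $w(e_n)>0$ for all $n\ge0$, and that the ratios $r_n\coloneqq w'(e_n)/w(e_n)$ increase strictly to $+\infty$. Then for every nonzero $f\in\bigcap_{n\ge0}L_n$, there is an exponent $u\in\Supp(\ini_w(f_0))$ with $\ell(u)\ge0$.
\end{proposition}
\begin{proof}
Since $\Supp(f_0)$ is finite, the polynomial $G\coloneqq\ini_{w-\varepsilon w'}(f_0)$ is the same for all sufficiently small $\varepsilon>0$. It is a sum of some of the terms of $\ini_w(f_0)$, and so it is $w$-homogeneous. Fix $u\in\Supp(G)$.

Take $n$ so large that $r_n>0$ and $\varepsilon=1/r_n$ is sufficiently small in this sense. Set $w_n\coloneqq w-w'/r_n$. Then
\[
  w_n(e_j)=w(e_j)\Bigl(1-\frac{r_j}{r_n}\Bigr),
\]
which is positive for $0\le j<n$ and zero for $j=n$. Applying Lemma \ref{lem:initial}(ii) $n$ times gives $\ini_{w_n}(f_n)=G$.

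Suppose that $d\coloneqq c_n(u)$ is negative. The component of $G$ of $c_n$-degree $d$ is nonzero and $w$-homogeneous. By Lemma \ref{lem:initial}(iii), it is divisible by $1+z^{e_n}$. In a domain graded by an ordered group, every factor of a nonzero homogeneous element is homogeneous. But $1+z^{e_n}$ is not $w$-homogeneous, since $w(e_n)>0$. This is a contradiction.

Thus $c_n(u)\ge0$ for all $n\gg0$. Lemma \ref{lem:pringsheim}, applied to the $M$-component of $u$, shows that $\ell(u)\ge0$.
\end{proof}

\subsection{Non-negativity of the valuation}
\begin{proof}[Proof of Theorem D]
For $0\ne f\in L_0$, we have $v(f)=\ord_\ell(f_0)$. Set
\[
  \kappa\coloneqq\sum_{i=1}^{N-1}(b_i-a_i)\lambda^{-i}
  =P_a(1/\lambda)-P_b(1/\lambda)=-\lambda^{-N}P_b(\lambda),
\]
so that $\ell(e_n)=\kappa\lambda^{-n}$. Lemma \ref{lem:roots}, applied to $b$, shows that $\kappa\ge0$, with strict inequality if $\lambda_a<\lambda_b$. Each $x_n$ lies in every $L_j$, and hence Lemma \ref{lem:initial}(i) gives
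\[
  v(x_n)=\ord_\ell\bigl(\theta_n^{-1}(x_n)\bigr)=\ell(m_n)=\lambda^{-n}.
\]
Now let $0\ne f\in\cU$. We treat the two coefficient systems separately.

\smallskip
\noindent\textbf{Case 1.} \textit{The coefficients are trivial and $\lambda_a<\lambda_b$.}

Take $w=\ell$. If $\lambda>1$, define $w'$ by $w'(m_j)=\lambda^j$. If $\lambda=1$, define it by $w'(m_j)=j$. These definitions respect \eqref{eq:linear}, because $\lambda$ is a root of $P_a$, and is a double root in the second case. Using the symmetry of $a$ and $b$, we find
\[
  r_n=\begin{cases}\lambda^{2n+N}&\text{if }\lambda>1,\\ n+N/2&\text{if }\lambda=1.\end{cases}
\]
Proposition \ref{prop:key} gives $u\in\Supp(\ini_\ell(f_0))$ with $\ell(u)\ge0$. Hence $v(f)=\ell(u)\ge0$.

\smallskip
\noindent\textbf{Case 2.} \textit{The coefficients are principal.}

Here $\kappa$ may vanish, so we also assign weights to the coefficients. A real polynomial $W(\sigma)=\sum_{j=0}^{N-1}W_j\sigma^j$ defines a linear form on $\Lambda$ that vanishes on $M$ and has values $W_0,\dots,W_{N-1}$ on the standard basis of $Y$. Its value on $e_n$ is $\sum_jW_jh_{n-j}$, which is the coefficient of $\sigma^n$ in $W/P_a$.

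The polynomial $P_a(\sigma)/(1-\sigma/\lambda)$ thus defines a form $\eta$ with $\eta(e_n)=\lambda^{-n}$. If $\lambda>1$, the polynomial $P_a(\sigma)/(1-\lambda\sigma)$ defines a form $w'$ with $w'(e_n)=\lambda^n$. If $\lambda=1$, we instead use $\sigma P_a(\sigma)/(1-\sigma)^2$, which gives $w'(e_n)=n$.

Put $w\coloneqq\ell+\delta\eta$, where $\delta>0$ is so small that
\[
  \Supp(\ini_w(f_0))\subseteq\Supp(\ini_\ell(f_0)).
\]
Then $w(e_n)=(\kappa+\delta)\lambda^{-n}>0$. The ratio $r_n$ equals $\lambda^{2n}/(\kappa+\delta)$ if $\lambda>1$, and $n/(\kappa+\delta)$ if $\lambda=1$. Proposition \ref{prop:key} again gives $u\in\Supp(\ini_\ell(f_0))$ with $\ell(u)\ge0$, so $v(f)\ge0$.
\end{proof}

\section{Green sequences and theta functions}\label{s:green}
\begin{proof}[Proof of Theorem A]
We use principal coefficients throughout.

(i)$\Rightarrow$(ii). By Lemma \ref{lem:swap}, we may assume that $|a|\le1$. If $|a|=0$, then $P_a(\sigma)=1+\sigma^N$, and we set $T=N$. If $|a|=1$, then $N=2r$ is even and
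\[
  \frac1{P_a(\sigma)}=\frac1{1-\sigma^r+\sigma^{2r}}=\frac{1+\sigma^r}{1+\sigma^{3r}},
\]
and we set $T=3r$. In both cases, $h_n\ge0$ for $n<T$, and $s^T=-1$ in $M$. By Lemma \ref{lem:green}, the first $T$ cyclic mutations are at green vertices. They lead to a seed with $g$-vectors $-m_0,\dots,-m_{N-1}$. All vertices of this seed are red by Theorem \ref{thm:gvec}(iii).

The implication (ii)$\Rightarrow$(iii) holds by definition, and (ii)$\Rightarrow$(iv) is Theorem \ref{thm:theta}(ii).

Finally, suppose that (i) fails. By Lemma \ref{lem:swap}, we may assume that $\lambda_a\le\lambda_b$. Theorem D shows that $\ell(g)\ge0$ whenever $x^g$ occurs in the initial expansion of an element of $\cU$. We have $\ell(-m_0)=-1$. By Theorem \ref{thm:theta}(i), some theta function therefore does not belong to $\cU$, and (iv) fails.

Likewise, Theorem \ref{thm:gvec}(ii) shows that $\ell$ is non-negative on the $g$-vector of every cluster variable. Suppose that some seed had only red vertices. Then $-m_0$ would pair non-negatively with each of its $c$-vectors. By Theorem \ref{thm:gvec}(iii), the vector $-m_0$ would be a non-negative combination of its $g$-vectors. This contradicts $\ell(-m_0)<0$, so (iii) fails.
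\end{proof}

\section{Noetherianity and $F$-regularity}\label{s:rings}
In this section, we assume $(*)$. By Lemma \ref{lem:swap}, we may also assume that $\lambda=\lambda_a\le\lambda_b$. Let $v$ be the valuation of Theorem D, and let $R$ be a ring with $\cA\subseteq R\subseteq\cU$.

\subsection{Non-Noetherian upper cluster algebras}
\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem:roots}(ii), we have $\lambda>1$. Since $v$ is non-negative on $R$, every element of the ideal $(x_0,\dots,x_n)R$ has value at least $\lambda^{-n}$. But $v(x_{n+1})=\lambda^{-n-1}$. Hence
\[
  (x_0)R\subsetneq(x_0,x_1)R\subsetneq(x_0,x_1,x_2)R\subsetneq\cdots.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:four}
Let $\alpha\ge2$ and $\beta\ge3$, and let $Q$ be the quiver of \eqref{eq:somos}. Over every field, the coefficient-free upper cluster algebra of $Q$ is not Noetherian. Every proper full subquiver of $Q$ is mutation equivalent to an acyclic quiver.
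\end{corollary}
\begin{proof}
Here $a=(\alpha,0,\alpha)$ and $b=(0,\beta,0)$. Suppose that $s$ is a common root of $P_a$ and $P_b$, and put $t=s+s^{-1}$. Then $t^2-2=\alpha t=\beta$, so $\beta^2=\alpha^2(\beta+2)$. This forces $\beta+2$ to divide $4$, which is impossible. Thus $\lambda_a\ne\lambda_b$, and Theorem B applies.

Up to reversing all arrows, $Q$ has $\alpha$ arrows in each of the directions $0\to1$, $0\to3$, and $2\to3$. It has $\beta$ arrows in each of the directions $2\to0$ and $3\to1$, and $\alpha(\beta+1)$ arrows $1\to2$. Its only proper full subquivers with an oriented cycle are the triangles $\{0,1,2\}$ and $\{1,2,3\}$. An oriented triangle with multiplicities $d_1,d_2,d_3$ is mutation equivalent to an acyclic quiver if
\[
  d_1^2+d_2^2+d_3^2-d_1d_2d_3>4;
\]
see \cite{BBH11}. Both of our triangles have multiplicities $\alpha$, $\beta$, and $\alpha(\beta+1)$. The left side is then $\alpha^2(\beta+2)+\beta^2>4$.
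\end{proof}

\subsection{Frobenius splittings}
Suppose that $k$ is perfect of characteristic $p>0$, and let $q=p^e$. An additive map $\psi\colon R\to R$ is \textsl{$p^{-e}$-linear} if $\psi(f^qg)=f\psi(g)$ for all $f,g\in R$. As in \cite{BMRS15}, we call the domain $R$ \textsl{strongly $F$-regular} if every nonzero element is sent to $1$ by such a map for some $e\ge1$. This definition does not require $R$ to be Noetherian.

The description of these maps in the proof below follows \cite[\S3]{BMRS15}. We include the argument so that it covers every intermediate ring $R$.

\begin{proof}[Proof of Theorem C]
Let $K$ be the fraction field of $R$. Let $\Phi_n\colon K\to K$ be the $p^{-e}$-linear map that sends a monomial of $L_n$ to its $q$-th root if all its exponents are divisible by $q$, and to $0$ otherwise.

We claim that $\Phi_n=\Phi_{n+1}$. A monomial of $L_{n+1}$ has the form $x_{n+N}^j\xi=x_n^{-j}E^j\xi$. Here $E$ is the right side of \eqref{eq:prin}, and both $E$ and the monomial $\xi$ involve only the variables shared by $L_n$ and $L_{n+1}$. If $q\nmid j$, both maps send this element to $0$. If $q\mid j$, both send it to $x_{n+N}^{j/q}\Phi_n(\xi)$. This proves the claim. Write $\Phi$ for the common map.

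A $p^{-e}$-linear map $\psi\colon R\to R$ extends uniquely to $K$. The $p^{-e}$-linear maps $K\to K$ form a one-dimensional $K$-vector space under premultiplication. Hence there is $g\in K$ with $\psi(f)=\Phi(gf)$ for all $f$. The ring $L_n$ is the localization of $R$ at $x_n\cdots x_{n+N-1}$, so $\psi(L_n)\subseteq L_n$. Let $\xi$ run over the monomials of $L_n$ with exponents in $\{0,\dots,q-1\}$. These form a basis of $K$ over $K^q$, and
\[
  g=\sum_\xi\Phi(g\xi^{-1})^q\,\xi=\sum_\xi\psi(\xi^{-1})^q\,\xi\in L_n.
\]
Thus $g\in\bigcap_{n\ge0}L_n$. The proof of Theorem D used only membership in this intersection, so $v(g)\ge0$.

Let $\mathfrak p\coloneqq\{f\in R\mid v(f)>0\}$. By Theorem D, this is a prime ideal containing $x_0$. Computing $\Phi$ in $L_0$, we obtain
\[
  v(\psi(f))\ge\frac{v(g)+v(f)}{q}>0
\]
for every $f\in\mathfrak p$. Therefore $\psi(\mathfrak p)\subseteq\mathfrak p$. In particular, no $p^{-e}$-linear map sends $x_0$ to $1$.
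\end{proof}

\end{document}
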